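\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poi}{\mathrm{Poi}}

\begin{document}
\title{Bootstrap Percolation and Worst-Case Shocks in Sparse Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In bootstrap percolation an infection spreads through a graph according to a monotone rule at each vertex. A network is resilient if small shocks cause only small cascades. Exact criteria for resilience are known for particular random graphs and for shocks that do not depend on the edges. We determine the largest cascade that \emph{any} small shock can cause, in \emph{every} sparse network without small expanders. This class contains deterministic networks as well as the standard inhomogeneous, preferential attachment, spatial and small-world models, and no moment condition is needed. We show that the worst case is a function of the local limit. Moreover, one shock, found by a local algorithm, infects essentially every vertex that any small shock can infect. If small vertex sets are almost forests, the worst case is given by an explicit message-passing recursion. Among other consequences, we obtain a necessary and sufficient criterion for the resilience of directed inhomogeneous random graphs against all shocks, and a law of large numbers for the final state of threshold dynamics with recovery on undirected graphs.
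\end{abstract}

\section{Introduction}\label{sec:intro}

\emph{Bootstrap percolation} is the basic model of a cascade in a network. Some vertices are infected at the outset, and each further vertex becomes infected once enough of its neighbors are. The model goes back to Chalupa, Leath and Reich~\cite{CLR}. On sparse random graphs the final size of the cascade has been computed for regular graphs~\cite{BP} and for prescribed degrees~\cite{Amini,Lelarge,ACM}. Detering, Meyer-Brandis and Panagiotou~\cite{DMP} treated directed inhomogeneous graphs with individual thresholds and possibly infinite degree variance. Their work was extended to weighted edges in~\cite{DMPR} and to continuous kernels in~\cite{DL}.

Much of this research is driven by the question of \emph{systemic risk}: can a shock that hits a small part of a network infect a large part of it? The existing answers are restricted in two ways.
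\begin{itemize}
\item \emph{The shock.} It is chosen independently of the edges. But banks that fail together may well have common creditors, and an advertiser selects customers with the social network in view.
\item \emph{The network.} Each criterion is proved for one random graph model, usually by revealing the edges as the cascade proceeds. An actual network is given in advance, and it may have clustering or geometry.
\end{itemize}
Both restrictions cannot be dropped without a substitute. Finding the most dangerous shock is hard even approximately~\cite{Chen}. Moreover, there are two sequences of regular expanders with the same local statistics such that one is resilient and the other collapses completely under a shock of size $o(n)$; see Example~\ref{ex:ring}.

We show that such hidden fragility has a single source, namely small sets of vertices that cannot be cut cheaply into bounded pieces. If there are none, we say that the network has \emph{no small expanders}. For these networks we prove that systemic risk is a local property (Theorem~\ref{thm:local}). The largest loss that a small shock can cause is determined by the statistics of bounded neighborhoods, and it is attained by a shock that a local algorithm finds. The rules of the vertices are arbitrary monotone functions, and neither they nor the graph need to be random.

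If small sets are almost forests, we compute the worst loss explicitly (Theorem~\ref{thm:tree}). It is given by the usual message-passing equations with a vanishing additive slack. For the model of~\cite{DMP} this shows that no small shock is worse than a uniformly random one. Since the theorem holds for every assignment of rules, it also applies to states that an earlier evolution has correlated with the graph. We use this to determine the final state of threshold dynamics with recovery on undirected graphs (Theorem~\ref{thm:recovery}). The mean-field analysis of Rossi, Como and Fagnani~\cite{RCF} does not extend to this case, as they point out.

The closest earlier work concerns the locality of typical cascades. Riordan~\cite{Riordan} derived the size of the $k$-core of a random graph from its branching process limit, and Cooley, Lee and Ravelomanana~\cite{CoLR} studied general message passing on random graphs. Dhara, Pandey and Schulman~\cite{DPS} recently showed that the final size follows the local limit exactly when late rounds are negligible. Their condition concerns the cascade itself and has to be checked for each model, while ours concerns only the graph and covers all rules and all small shocks at once. For ordinary percolation, expansion implies locality~\cite{ABS}. Example~\ref{ex:ring} shows that for worst-case cascades it does not. Worst-case shocks have been studied mainly through the size of the smallest set that infects everything~\cite{CFKR,GS}.

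\paragraph{Paper \& Proof Outline} Section~\ref{sec:results} states the results. In Section~\ref{sec:models} we verify our hypotheses for the standard models; the counting argument there is of the kind used in~\cite{JT}. Section~\ref{sec:local} proves Theorem~\ref{thm:local}. We greedily buy every bounded cascade that is much larger than the shock needed to start it. The bookkeeping resembles the local partitioning of hyperfinite graphs~\cite{Schramm,HKNO}. A cascade that escapes from the resulting set must begin with a small expander. Section~\ref{sec:tree} proves Theorem~\ref{thm:tree}. There we use Riordan's idea~\cite{Riordan} of protection that survives the loss of one distant vertex. We replace his probabilistic estimates by a deterministic count, which is what makes arbitrary shocks and rules accessible. Section~\ref{sec:apps} contains applications and examples, and Section~\ref{sec:ext} some extensions.

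\section{Results \& Applications}\label{sec:results}

\paragraph{Network Model} A \emph{network} $\N$ consists of a directed graph $G$ without loops, together with a rule $\R_v$ and a mark $m_v$ for each vertex $v$. An undirected graph is viewed as having each edge in both directions. Degrees, distances, components and cycles always refer to the underlying simple undirected graph.

The \emph{rule} $\R_v$ is a family of subsets of the in-neighborhood $N^-(v)$ that is closed under taking supersets. A threshold $c_v$ corresponds to the family of all sets of size at least $c_v$. Weighted exposures with a capital buffer, and the deletion process that produces the $k$-core, are further examples. We call $v$ a \emph{seed} if $\emptyset\in\R_v$ and \emph{immune} if $\R_v$ is empty. A \emph{shock} is a set $S$ of vertices. Its cascade is
\[
[S]_0=S,\qquad [S]_{t+1}=[S]_t\cup\{v : N^-(v)\cap[S]_t\in\R_v\},\qquad [S]=\bigcup_{t\ge0}[S]_t .
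\]
We consider sequences $(\N_n)$ of deterministic or random networks with $n$ vertices. An event holds \emph{with high probability} (whp) if its probability tends to one. The object of this paper is the worst-case loss
\[
L_n(\delta)=n^{-1}\max_{|S|\le\delta n}|[S]|.
\]
The sequence is \emph{resilient} if for every $\eps>0$ there is $\delta>0$ such that $L_n(\delta)\le\eps$ whp.

The \emph{mark} $m_v$ is an integer that is at least the degree of $v$. By default it equals the degree. A larger mark can flag other irregularities, such as a large weight or a long edge. Let $H_K=\{v:m_v>K\}$ be the set of \emph{hubs}, and let $G^K$ be the graph induced by the other vertices. The sequence is \emph{tight} if for every $\eps>0$ there is $K$ with $|H_K|\le\eps n$ whp. The \emph{reduced network} $\N^K$ lives on $G^K$ and treats the hubs as infected: a set $U$ belongs to the reduced rule of $v$ if $U\cup(N^-(v)\cap H_K)\in\R_v$. Thus
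\begin{equation}\label{eq:reduce}
[S\cup H_K]_t=H_K\cup[S\setminus H_K]^{K}_t,
\end{equation}
where the superscript refers to $\N^K$.

\begin{definition}[\bf Small Sets]\label{def:small}
Let $(\N_n)$ be a sequence of networks.
\begin{enumerate}
\item It has \emph{no small expanders} if for all $K$ and $\eps>0$ there are $\delta\in(0,\eps)$ and $k$ such that whp the following holds. Every set of at most $\delta n$ vertices of $G_n^K$ can be split into components of at most $k$ vertices by deleting at most $\eps\delta n$ of its vertices.
\item It is \emph{tree-like at small scales} if for all $K$ and $\eps>0$ there is $\delta\in(0,\eps)$ such that whp the following holds. Every set of at most $\delta n$ vertices of $G_n^K$ induces a forest after the deletion of at most $\eps\delta n$ edges.
\end{enumerate}
\end{definition}

The second property implies the first, and both allow the whole graph to be an expander. Inhomogeneous random graphs, configuration models and preferential attachment graphs have the second property. Spatial graphs, with or without additional random edges, have the first. See Section~\ref{sec:models}.

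\paragraph{Local Limits and Local Shocks} Describe the ball of radius $r$ around a vertex by its edges, its marks, and the rules of the vertices at distance less than $r$ from the center. The sequence \emph{converges locally} to a random, locally finite, rooted network $(\N,o)$ if for each $r$ the empirical distribution of these balls, up to isomorphism, converges in probability to the law of the ball around $o$. Such a sequence is tight.

Give all vertices independent labels, uniform in $[0,1]$. A \emph{local shock} $\Sigma$ is specified by a radius $r$ and a measurable function that decides whether $v\in\Sigma$ from the labeled ball of radius $r$ around $v$. The simplest example is the set $I_p$ that contains each vertex independently with probability $p$. Local shocks also make sense on the limit, and we define
\begin{equation}\label{eq:theta}
\theta=\lim_{\delta\downarrow0}\ \sup\big\{\P(o\in[\Sigma]) : \Sigma\text{ is a local shock with }\P(o\in\Sigma)\le\delta\big\}.
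\end{equation}

\paragraph{Main results} Our first theorem identifies $\theta$ as the worst-case loss.

\begin{theorem}\label{thm:local}
Let $(\N_n)$ converge locally.
\begin{enumerate}
\item For all $\delta,\eps>0$, whp $L_n(\delta)\ge\theta-\eps$.
\item Assume that there are no small expanders. Then for every $\eps>0$ there are a local shock $\Sigma$, an integer $T$ and $\delta>0$ such that whp $|\Sigma|\le\eps n$ and
\[
\big|[S]\setminus[\Sigma]_T\big|\le\eps n\qquad\text{for all } S \text{ with } |S|\le\delta n .
\]
Consequently, for every $\eps>0$ and all sufficiently small $\delta>0$, whp $|L_n(\delta)-\theta|\le\eps$. In particular, the sequence is resilient if and only if $\theta=0$.
\end{enumerate}
\end{theorem}

So a single stress test covers all small shocks, and its outcome can be estimated from a bounded number of sampled neighborhoods. The two parts together also show that, among all networks with given local statistics, those without small expanders are the safest.

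To compute $\theta$ we use message passing. Let $0<\gamma\le1/2$ and $K=\lfloor1/\gamma\rfloor$, and work in $\N_n^K$. Let $x$ assign a number in $[0,1]$ to each directed edge. For an edge $(u,v)$, form a random set that contains each $w\in N^-(u)\setminus\{v\}$ independently with probability $x_{wu}$, and let $\Phi(x)_{uv}$ be the probability that this set belongs to the rule of $u$. Define $\Psi(x)_u$ in the same way, using all of $N^-(u)$. Set
\begin{equation}\label{eq:slack}
x^0=0,\qquad x^{t+1}=\min\{1,\Phi(x^t)+\gamma\},\qquad
\theta_n(\gamma,t)=n^{-1}\Big(|H_K|+\sum_{u\notin H_K}\Psi(x^t)_u\Big).
\end{equation}
Both $x^t$ and $\theta_n(\gamma,t)$ are nondecreasing in $t$.

\begin{theorem}\label{thm:tree}
Let $(\N_n)$ be tight and tree-like at small scales.
\begin{enumerate}
\item For all $\gamma\in(0,1/2]$ and $\eps>0$ there are $t$ and $\delta>0$ such that whp, simultaneously for all choices of the rules, $L_n(\delta)\le\theta_n(\gamma,t)+\eps$.
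\item For every $\delta>0$, all sufficiently small $\gamma$, and all $t$ and $\eps>0$, whp $\theta_n(\gamma,t)\le L_n(\delta)+\eps$.
\end{enumerate}
In particular, if the sequence converges locally, then
\[
\theta=\lim_{\gamma\downarrow0}\ \lim_{t\to\infty}\ \lim_{n\to\infty}\theta_n(\gamma,t),
\]
where the innermost limit is in probability.
\end{theorem}

With a little randomness in the rules, knowing the network is of no use to an attacker.

\begin{corollary}\label{cor:uniform}
Let $(G_n)$ have bounded degrees, with the default marks, and be tree-like at small scales. Let $\eta>0$. Given $G_n$, let the rules be independent, and assume that each vertex is either almost surely a seed or immune with probability at least $\eta$. Then for all $p,\eps\in(0,1)$ there are $t$ and $\delta>0$, depending only on $p,\eps,\eta$ and $(G_n)$, such that whp
\[
L_n(\delta)\le n^{-1}\,\E\big[\,|[I_p]_t|\ \big|\ G_n\big]+\eps .
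\]
If the networks converge locally, then $\theta=\lim_{p\downarrow0}\P(o\in[I_p])$.
\end{corollary}

\begin{remark}
Each local limit gives the lower bound $\P(o\in[\emptyset])$ for the fraction infected without any shock, and Theorem~\ref{thm:local} gives the upper bound $\theta$. When the two agree, we obtain a law of large numbers that is unaffected by arbitrary shocks of size $o(n)$.
\end{remark}

\paragraph{Applications} Consider first the model of~\cite{DMP}. Vertex $i$ has weights $w_i^-,w_i^+>0$ and a threshold $c_i\in\{0,1,\dots,\infty\}$. The edges $(i,j)$ are present independently with probabilities $\min\{1,w_i^+w_j^-/n\}$. The empirical distribution of $(w_i^-,w_i^+,c_i)$ converges to the law of a vector $(W^-,W^+,C)$ with positive weights, and the average weights converge to $\lambda^\pm=\E[W^\pm]<\infty$. With $\psi_c(x)=\P(\poi(x)\ge c)$ let
\[
f(z)=\E[W^+\psi_C(W^-z)]-z,\qquad z^*=\inf\{z>0:f(z)<0\}.
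\]

\begin{theorem}\label{thm:chunglu}
For this model the conclusions of Theorem~\ref{thm:local} hold with
\[
\theta=\E[\psi_C(W^-z^*)]=\lim_{p\downarrow0}\P(o\in[I_p]).
\]
The network is resilient against all small shocks if and only if $z^*=0$.
\end{theorem}

For shocks that are independent of the edges, \cite{DMP} gives one sufficient condition for resilience and one for its failure, and $z^*$ appears as an upper bound in~\cite{DMPR}. The new point is that the shock may depend on the entire graph.

Geometry leads to a very different answer. A sequence is \emph{hyperfinite} if for every $\eps>0$ there is $k$ such that whp the whole graph can be split into components of at most $k$ vertices by deleting $\eps n$ vertices. Such a sequence has no small expanders. Call a set $U$ \emph{stable} if $N^-(v)\setminus U\notin\R_v$ for all $v\in U$; these are the cohesive sets of Morris~\cite{Morris}.

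\begin{proposition}\label{prop:spatial}
If $(\N_n)$ is hyperfinite and converges locally, then $\theta$ is the probability that $o$ lies in no finite stable set.
\end{proposition}

Finally we allow vertices to recover. Let $G_n$ be undirected. Each vertex $v$ draws a real number $a_v$ from a strictly increasing distribution function, which may depend on its degree. It also draws an initial state $X_v(0)\in\{0,1\}$ from a fixed law. All draws are independent. For a parameter $h\in\mathbb R$ let
\begin{equation}\label{eq:recovery}
X_v(t+1)=1\quad\text{if and only if}\quad \sum_{u\sim v}X_u(t)+h\ge a_v .
\end{equation}
This is the best-response form of the linear threshold model, and also the synchronous zero-temperature dynamics of the random-field Ising model. The process ends in a cycle of length at most two~\cite{GFP}. Let $\varrho_n(h)$ be the fraction of vertices in state $1$, averaged over this cycle. On the local limit of $(G_n)$ put
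\[
\varrho(h)=\lim_{t\to\infty}\tfrac12\big(\P(X_o(t)=1)+\P(X_o(t+1)=1)\big).
\]
We shall see that this limit exists. It is nondecreasing in $h$.

\begin{theorem}\label{thm:recovery}
Let $(G_n)$ have bounded degrees, converge locally and be tree-like at small scales. Then $\varrho_n(h)\to\varrho(h)$ in probability at every continuity point $h$ of $\varrho$, and hence for all but countably many $h$.
\end{theorem}

In other words, the limits $t\to\infty$ and $n\to\infty$ commute. This applies in particular to random regular graphs.

\section{Small Sets in Random Graphs}\label{sec:models}

We begin with two standard facts about averages. In a graph of bounded degree, an average of bounded functions that depend only on independent variables within a fixed distance has variance $O(1/n)$. Next, suppose that $(\N_n)$ converges locally and that $\varphi(v)$ is a bounded function of the labeled ball of radius $r$ around $v$. Then
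\begin{equation}\label{eq:lln}
n^{-1}\sum_v\varphi(v)\longrightarrow\E[\varphi(o)]\quad\text{in probability}.
\end{equation}
Indeed, the conditional mean given $\N_n$ converges by definition. The conditional variance tends to zero because two uniform vertices are whp at distance more than $2r$.

\begin{lemma}\label{lem:cycles}
A sequence that is tree-like at small scales has no small expanders. Moreover, for all $K$, $r$ and $\eps>0$, whp all but $\eps n$ vertices of $G_n^K$ have a ball of radius $r$ in $G_n^K$ that is a tree.
\end{lemma}

\begin{proof}
A forest on $s$ vertices can be split into components of at most $1/\eps$ vertices by deleting at most $\eps s$ vertices. This gives the first claim.

For the second, let $K\ge2$ and apply Definition~\ref{def:small} with some $\eps_0<1/(4r+2)$ to obtain $\delta_0$. A family of $\lfloor\eps_0\delta_0n\rfloor+1$ disjoint cycles of length at most $2r+1$ would cover at most $\delta_0n$ vertices and would contradict the definition. So a maximal such family covers at most $(2r+1)\eps_0\delta_0n$ vertices. Every ball of radius $r$ that is not a tree contains one of these vertices. Hence there are at most $K^{r+1}(2r+1)\eps_0\delta_0n$ such balls, and we may take $\eps_0$ small.
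\end{proof}

\begin{proposition}\label{prop:models}
Suppose that for each $K$ there are constants $d,R$ and graphs $G_n',G_n''$ such that $G_n^K\subseteq G_n'\cup G_n''$ and the following hold.
\begin{enumerate}
\item The vertices of $G'_n$ can be placed in $\mathbb R^d$ so that all edges have length at most $R$ and every unit ball contains at most $R$ vertices.
\item $\P(F\subseteq G_n''\mid G_n')\le(R/n)^{|F|}$ for every set $F$ of at most $n/R$ pairs of vertices.
\end{enumerate}
Then the sequence has no small expanders. If $G_n'$ has no edges, it is tree-like at small scales.
\end{proposition}

\begin{proof}
Fix $\eps>0$ and a vertex set $S$ of $G_n^K$ with $|S|\le\delta n$. Tile $\mathbb R^d$ by cubes of side $2dR/\eps$ with a uniformly random shift. A given point is within distance $R$ of the boundary of its cube with probability at most $\eps$. So after deleting at most $\eps|S|$ vertices, $S$ falls into components of $G'_n$ with at most $k_0=k_0(\eps,d,R)$ vertices each. Call every connected set of $G_n'$ with at most $k_0$ vertices a \emph{piece}. Since $G_n'$ has bounded degrees, there are at most $an$ pieces for some constant $a\ge1$.

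We claim that for small $\delta$, whp the union of any $s\le\delta n$ disjoint pieces contains at most $s+\eps\delta n$ edges of $G_n''$. Let $m=s+\lceil\eps\delta n\rceil$ and $b=ek_0^2R$. The expected number of families of $s$ pieces that span $m$ edges is at most
\[
\binom{an}{s}\binom{(k_0s)^2}{m}\Big(\frac Rn\Big)^m
\le\Big(\frac{ean}{s}\Big)^s\Big(\frac{bs}{n}\Big)^m
\le\big((eab)^{1/\eps}\,b\,\delta\big)^{\eps\delta n}.
\]
For small $\delta$ this is at most $2^{-\eps\delta n}$, and summing over $s$ proves the claim.

Now contract the pieces of $S$, keeping the edges of $G_n^K$ that join different pieces. This gives a multigraph with degrees at most $k_0K$. Apply the claim to the union of its components that have more than one cycle. It shows that after deleting at most $\eps\delta n$ edges, every component has at most one cycle. At most $\eps\delta n$ further deletions turn all components with more than $1/\eps$ nodes into trees. Another $\eps\delta n$ deletions split these trees into parts of bounded size. Each edge can be removed by deleting one of its endpoints, so $4\eps\delta n$ vertex deletions suffice in total.

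If $G_n'$ has no edges, the pieces are single vertices. After the first two rounds of edge deletions, only cycles of length at most $1/\eps$ remain. The expected number of these in $G''_n$ is bounded, so whp $\eps\delta n$ more deletions leave a forest.
\end{proof}

\begin{example}\label{ex:models}
The second condition holds, with $G_n'$ empty, in the following cases.
\begin{itemize}
\item \emph{The model of \cite{DMP}.} Let $m_v\ge w_v^-+w_v^+$. Two vertices with weights at most $K$ are adjacent with probability at most $2K^2/n$, independently for different pairs.
\item \emph{Independent edges with arbitrary probabilities $p_{uv}$.} Let $m_v\ge np_{uv}$ for every edge at $v$ that is present.
\item \emph{The configuration model with $D\ge cn$ half-edges.} Let $m_v$ be the number of half-edges at $v$. The probability in question is at most $(K^2/(D-2|F|))^{|F|}$.
\item \emph{Affine preferential attachment with a fixed number of edges per new vertex.} Let $m_v$ be at least $n/v$ and at least the number of edges at $v$. Given the past, an edge of a vertex $v\ge n/K$ goes to a given vertex with at most $K$ edges with probability $O(K^2/n)$.
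\end{itemize}
The first condition holds for random geometric graphs and their inhomogeneous and long-range versions, if $m_v$ bounds the lengths of the edges at $v$ and the number of points near $v$. (A flat torus embeds in a Euclidean space with bounded distortion.) Both conditions are used for lattices with random shortcuts, and for bounded households joined by random edges. For the local limits of the standard models see~\cite{vdH,CO,HHM}.
\end{example}

\section{Networks without Small Expanders}\label{sec:local}

In this section we prove Theorem~\ref{thm:local}. Fix $\eps\in(0,1)$ and put $\alpha=\eps/2$. Choose $K\ge2$ such that whp $|H_K|\le\alpha n$. Apply Definition~\ref{def:small} with $\eps_0=\alpha/(8K)$ to obtain $\delta_0<\eps_0$ and $k$, and put $\delta=\alpha\delta_0/8$. Until the end of Lemma~\ref{lem:greedy} we work in $\N_n^K$, assume that the splitting property holds, and take $n$ large.

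Let $A$ be a set of vertices. A \emph{move} at $A$ is a pair $(P,Q)$ with the following properties.
\begin{enumerate}
\item $P$ is connected, is disjoint from $A$, and has at most $k$ vertices.
\item $Q\subseteq P$ and $|Q|\le\alpha|P|$.
\item The vertices of $P\setminus Q$ can be listed so that, for each of them, its in-neighbors in $A$, in $Q$ and earlier in the list form a member of its rule.
\end{enumerate}
So a move infects $P$ at the price of shocking a fraction $\alpha$ of it. An ordinary infection is a move with $|P|=1$ and $Q=\emptyset$. A vertex is \emph{loose} for $A$ if it belongs to $P$ for some move $(P,Q)$ at $A$. The next lemma says that a set with few loose vertices contains almost all of the cascade of every small shock.

\begin{lemma}\label{lem:barrier}
If at most $\delta_0n/4$ vertices are loose for $A$, then $|[S]\setminus A|\le\delta_0n$ for every $S$ with $|S|\le\delta n$.
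\end{lemma}

\begin{proof}
Suppose not. Order $[S]$ by the time of infection, and let $B$ consist of the first $\lfloor\delta_0n\rfloor$ vertices of $[S]\setminus A$. Choose $D\subseteq B$ with $|D|\le\eps_0\delta_0n$ such that all components of $B\setminus D$ have at most $k$ vertices. For such a component $P$, let $Q$ be the set of its vertices that lie in $S$ or have a neighbor in $D$.

Let $v\in P\setminus Q$. As $v\notin S$, the in-neighbors of $v$ that were infected before $v$ form a member of its rule. Each of them lies in $A$ or in $B$, by the choice of $B$. Those in $B$ are not in $D$, and so they lie in $P$. Hence $(P,Q)$ is a move at $A$, unless $|Q|>\alpha|P|$.

The components with $|Q|>\alpha|P|$ contain at most $(|S|+K|D|)/\alpha\le\delta_0n/4$ vertices in total. All vertices of the other components are loose. Therefore
\[
\lfloor\delta_0n\rfloor=|B|\le\eps_0\delta_0n+\delta_0n/4+\delta_0n/4,
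\]
which is false for large $n$.
\end{proof}

\begin{lemma}\label{lem:greedy}
There are a local shock $\Sigma'$ and an integer $T$ such that $|\Sigma'|\le\alpha n$ and whp $[\Sigma']_T$ contains a set for which at most $\delta_0n/4$ vertices are loose.
\end{lemma}

\begin{proof}
A ball of radius $2k$ has at most $b=K^{2k+1}$ vertices. Let $q=\lceil16b/\delta_0\rceil$ and $J=\lceil8b/\delta_0\rceil$. Use the labels to give each vertex a uniform color in $\{1,\dots,q\}$. Call a vertex \emph{good} if no other vertex within distance $2k$ has its color. A vertex fails to be good with probability at most $b/q$, so whp this happens for at most $\delta_0n/8$ vertices.

Start with $A=\Sigma'=\emptyset$ and perform $J$ sweeps of $q$ steps each. In step $j$ of a sweep, every good vertex of color $j$ that is loose for the current set $A$ selects a move $(P,Q)$ with itself in $P$. If there are several, the labels decide. All selected sets $P$ are added to $A$, and all selected sets $Q$ to $\Sigma'$.

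Vertices that act in the same step are at distance more than $2k$. Hence all the selected sets $P$ are disjoint, and $|\Sigma'|\le\alpha n$. Each step has bounded range, so $\Sigma'$ is a local shock. A move is completed by the cascade in at most $k$ rounds, so throughout $A\subseteq[\Sigma']_T$ with $T=Jqk$.

Some sweep adds at most $n/J$ vertices. Let $A'$ be the set at its beginning, and let $v$ be a good vertex that is loose for $A'$ through a move $(P,Q)$. Then some vertex of $P$ is added during this sweep. Indeed, if none has been added when the turn of $v$ comes, then $(P,Q)$ is still a move, and $v$ itself is added. So at most $bn/J\le\delta_0n/8$ good vertices are loose for $A'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
For the first part, choose a local shock $\Sigma$ and an integer $T$ with $\P(o\in\Sigma)\le\delta/2$ and $\P(o\in[\Sigma]_T)\ge\theta-\eps/2$. Then apply \eqref{eq:lln} to both events.

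For the second part, let $\Sigma=\Sigma'\cup H_K$. This is a local shock in $\N_n$, and whp $|\Sigma|\le\eps n$. By \eqref{eq:reduce} and the two lemmas, whp $|[S]\setminus[\Sigma]_T|\le\delta_0n\le\eps n$ for all $S$ with $|S|\le\delta n$. By \eqref{eq:lln} we have $\P(o\in\Sigma)\le\eps$, and whp $L_n(\delta)\le\P(o\in[\Sigma])+2\eps$. As $\eps\downarrow0$, the upper limit of the right-hand side is at most $\theta$, by \eqref{eq:theta}. Since $L_n$ is nondecreasing, this and the first part complete the proof.
\end{proof}

\section{Tree-like Networks}\label{sec:tree}

In this section we prove Theorem~\ref{thm:tree} and Corollary~\ref{cor:uniform}. Fix $\gamma$, and let $K=\lfloor1/\gamma\rfloor$ and $\ell=\lceil1/\gamma\rceil$. We work in $\N^K_n$, and edges are directed.

\subsection{A Robust Version of the Cascade}

The \emph{computation tree} of an edge $e$ has as its nodes the sequences of edges $(e_i,\dots,e_1,e_0)$ with $0\le i\le\ell$ and $e_0=e$ such that each $e_{j+1}$ ends at the tail of $e_j$ and is not the reverse of $e_j$. The children of a node are its extensions by one edge. We call the nodes with $i=\ell$ \emph{leaves}. Given values in $\{0,1\}$ at the leaves, we evaluate the other nodes recursively. The node $(e_i,\dots,e_0)$ gets the value $1$ if the tails of the edges $e_{i+1}$ of its children with value $1$ form a member of the rule at the tail of $e_i$.

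Let $\sigma$ assign $0$ or $1$ to each edge, and give each leaf the value $\sigma_{e_\ell}$. Put $\sigma^*_e=1$ if the root can be given the value $1$ by changing at most one leaf to $1$. Otherwise put $\sigma_e^*=0$. The map $\sigma\mapsto\sigma^*$ is monotone, so
\[
\sigma^0=0,\qquad\sigma^{j+1}=(\sigma^j)^*
\]
defines a nondecreasing sequence. The slack in \eqref{eq:slack} pays for the extra leaf.

\begin{lemma}\label{lem:slack}
For all $j$ we have $\sigma^j\le x^{j\ell}$.
\end{lemma}

\begin{proof}
Assume the claim for $j$, and evaluate the computation tree of $e$ from $\sigma^j$. By induction from the leaves, every node $(e_i,\dots,e_0)$ with value $1$ satisfies $x^{(j+1)\ell-i}_{e_i}=1$. If the root has value $1$, we are done.

Otherwise, suppose that $\sigma^{j+1}_e=1$. Then changing some leaf $(e_\ell,\dots,e_0)$ changes the root. It therefore changes all nodes between that leaf and the root, and no others. So for each $i<\ell$, the edge $e_{i+1}$ together with the children that already had value $1$ triggers the rule at the tail of $e_i$. With $s=(j+1)\ell-i-1$ this gives $\Phi(x^s)_{e_i}\ge x^s_{e_{i+1}}$, and hence
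\[
x^{s+1}_{e_i}\ge\min\{1,x^s_{e_{i+1}}+\gamma\}.
\]
Since $\ell\gamma\ge1$, iterating along the path yields $x_e^{(j+1)\ell}=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tree}}

\begin{proof}[Proof of the first part]
At most $a=K^{\ell+1}$ edges have their tail within distance $\ell-1$ of a given vertex. Apply Definition~\ref{def:small} with $\eps_0=\min\{\eps/2,1/(16a(\ell+1))\}$ to obtain $\delta_0<\eps_0$. Choose an integer $J$ and $\delta\in(0,\eps/2)$ with
\begin{equation}\label{eq:params}
\frac KJ+a\delta\le\frac{\delta_0}{32a(\ell+1)}.
\end{equation}
We assume that the forest property holds and that $n$ is large. The rest of the argument is deterministic and is valid for all rules. There are at most $Kn$ edges, so for some $j<J$ the assignments $\sigma^j$ and $\sigma^{j+1}$ differ on at most $Kn/J$ edges.

Let $|S|\le\delta n$. Order the vertices by their time of infection in the cascade of $S$, with the uninfected vertices last. Call an edge $(u,v)$ \emph{forward} if $u\in[S]$ and $u$ precedes $v$. For $u\in[S]\setminus S$, the tails of the forward edges into $u$ form a member of the rule of $u$. The reverse of a forward edge is never forward. Let $B$ be the set of forward edges $e$ with $\sigma_e^j=0$. We claim that
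\begin{equation}\label{eq:B}
|B|<m:=\lfloor\delta_0n/(2\ell+2)\rfloor .
\end{equation}
This suffices. Indeed, if $v\in[S]\setminus S$ is not the head of an edge in $B$, then $\Psi(\sigma^j)_v=1$, and so $\Psi(x^{J\ell})_v=1$ by Lemma~\ref{lem:slack}. Together with \eqref{eq:reduce} this gives $L_n(\delta)\le\theta_n(\gamma,J\ell)+\delta+\delta_0$.

To prove \eqref{eq:B}, call an edge $e\in B$ \emph{exceptional} if $\sigma^{j+1}_e=1$ or if its tail is within distance $\ell-1$ of $S$. Since $m\ge\delta_0n/(4\ell+4)$, the choice \eqref{eq:params} shows that at most $m/(8a)$ edges are exceptional.

Let $e\in B$ not be exceptional. In its computation tree, give the value $1$ to exactly those leaves that consist of forward edges only. By induction from the leaves, every node that consists of forward edges gets the value $1$, and in particular the root does. Since $\sigma_e^{j+1}=0$, at least two of these leaves must have $\sigma^j_{e_\ell}=0$. Thus there are two distinct paths of forward edges that end in $e$, have $\ell+1$ edges, and begin with edges of $B$. The tails of these first edges precede the tail of $e$.

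Suppose that $|B|\ge m$. Let $B_0$ consist of the first $m$ edges of $B$ in the order of their tails. Let $\Gamma$ be the directed graph formed by $B_0$ and by two such paths for each edge of $B_0$ that is not exceptional. These paths begin with edges of $B_0$. The graph $\Gamma$ has at most $(2\ell+2)m\le\delta_0n$ vertices and contains no pair of opposite edges. We count its edges by their heads.
\begin{itemize}
\item A vertex without an incoming edge in $\Gamma$ is the tail of an exceptional edge. So there are at most $m/(8a)$ such vertices.
\item The two paths that end in $e$ merge at a vertex with at least two incoming edges, within distance $\ell-1$ of the tail of $e$. Each vertex arises in this way for at most $a$ edges $e$. So at least $7m/(8a)$ vertices have two or more incoming edges.
\end{itemize}
Therefore the number of edges of $\Gamma$ exceeds the number of its vertices by at least
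\[
\frac{3m}{4a}\ge\frac{3\delta_0n}{16a(\ell+1)}>\eps_0\delta_0n .
\]
Then $\Gamma$ cannot be made a forest by deleting $\eps_0\delta_0n$ edges. This contradiction proves \eqref{eq:B}.
\end{proof}

\begin{proof}[Proof of the second part]
We realize the slack by an actual shock. Let $\beta=\sqrt\gamma$. Take $\gamma$ so small that $2\beta<\delta/2$ and whp $|H_K|\le\delta n/2$. Define $y^0=0$ and
\[
\tilde y^{s+1}=\beta+(1-\beta)\Phi(y^s),\qquad
y^{s+1}_e=\begin{cases}1&\text{if }\tilde y^{s+1}_e>1-\beta,\\ \tilde y_e^{s+1}&\text{otherwise.}\end{cases}
\]
In the first case we say that $e$ is \emph{rounded} at time $s+1$. In the second case $1-\Phi(y^s)_e\ge\beta$, so $y_e^{s+1}\ge\Phi(y^s)_e+\gamma$. Hence $y^s\ge x^s$ for all $s$.

Let $A_0=\emptyset$. For $s\le t$, obtain $A_{s+1}$ from $A_s$ by adding the set $I_\beta$, the vertices whose rule is triggered by $A_s$, and the tails of the edges rounded at time $s+1$. Call a vertex \emph{forced} if it enters only for the last reason. Let $S$ consist of $I_\beta$ and the forced vertices. Then $A_{t+1}\subseteq[S]$.

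Define messages in $\{0,1\}$ by $\tau^0=0$ and the following recursion. Put $\tilde\tau^{s+1}_{uv}=1$ if $u\in I_\beta$ or $\Phi(\tau^s)_{uv}=1$. Put $\tau^{s+1}_{uv}=1$ if $\tilde\tau^{s+1}_{uv}=1$ or $(u,v)$ is rounded at time $s+1$. By induction, $\tau^s_{uv}=1$ implies $u\in A_s$.

Let $u$ be a vertex whose ball of radius $t+2$ is a tree. The messages that enter $u$ depend on disjoint branches and are independent, and the same holds further out in the ball. So at the edges incident with $u$ we have $\E[\tau^s]=y^s$ and $\E[\tilde\tau^s]=\tilde y^s$. It follows that $\P(u\in A_{t+1})\ge\Psi(x^t)_u$. Moreover, $u$ can be forced only at the first time $s$ at which some edge $(u,v)$ is rounded, and only if $\tilde\tau^s_{uv}=0$. This has probability less than $\beta$.

By Lemma~\ref{lem:cycles} and the variance bound of Section~\ref{sec:models}, whp $|S\cup H_K|\le\delta n$ and $|A_{t+1}|+|H_K|\ge(\theta_n(\gamma,t)-\eps)n$. The claim follows from \eqref{eq:reduce}.

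The formula for $\theta$ follows from the two parts, Theorem~\ref{thm:local} and \eqref{eq:lln}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:uniform}]
Choose $\gamma\le\min\{p\eta,1/2\}$ so small that there are no hubs, and take $t,\delta$ from the first part of Theorem~\ref{thm:tree}. Condition on $G_n$. Let $\bar x^s$ and $\bar\Phi$ be the averages of $x^s$ and $\Phi$ over the rules.

Let the ball of radius $t+1$ around $v$ be a tree, and consider the messages that contribute to $\Psi(x^t)_v$. The messages entering a vertex and the rule of that vertex are independent, and $\Phi$ is multilinear. Therefore
\[
\bar x^{s+1}\le\min\{1,\bar\Phi(\bar x^s)+\gamma\}\le p+(1-p)\bar\Phi(\bar x^s).
\]
The second inequality holds because each coordinate of $\bar\Phi$ equals $1$ or is at most $1-\eta$. The right-hand side is the recursion for the probabilities of the messages under the shock $I_p$. Hence $\E[\Psi(x^t)_v\mid G_n]\le\P(v\in[I_p]_{t+1}\mid G_n)$.

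By Lemma~\ref{lem:cycles} this applies to all but a vanishing fraction of the vertices, and $\theta_n(\gamma,t)$ has conditional variance $O(1/n)$. This proves the bound. The formula for $\theta$ follows since $I_p$ is itself a local shock.
\end{proof}

\section{Applications}\label{sec:apps}

\subsection{Quantifying Systemic Risk}

\begin{proof}[Proof of Theorem~\ref{thm:chunglu}]
Let $m_v$ be the maximum of the degree and $\lceil w_v^-+w_v^++u\rceil$. Here $u\in(0,1)$ is chosen so that $W^-+W^++u$ has no atom at an integer. By Example~\ref{ex:models} the networks are tree-like at small scales.

By the standard branching process approximation (see \cite{CO,vdH}) they converge locally to a tree whose root has type $(W^-,W^+,C)$. In this tree a vertex with in-weight $w$ has $\poi(w\lambda^+)$ in-neighbors among its children. Their types are independent and have the law of $(W^-,W^+,C)$ biased by $W^+$. The out-neighbors are described symmetrically.

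Run \eqref{eq:slack} on the limit, with the value $1$ on edges that leave a hub. Let $z_t$ be $\lambda^+$ times the mean of $x^t$ on an edge into the root. Let $\kappa(\gamma)$ be the probability that the tail of such an edge is a hub, so that $\kappa(\gamma)\to0$ as $\gamma\downarrow0$. By Poisson thinning,
\[
z_0=\lambda^+\kappa(\gamma),\qquad z_{t+1}\le\E[W^+\psi_C(W^-z_t)]+\lambda^+(\gamma+\kappa(\gamma)).
\]
Take any $z>0$ with $f(z)<0$. If $\gamma$ is so small that $\lambda^+(\gamma+\kappa(\gamma))\le-f(z)$, then $z_t\le z$ for all $t$ by induction. Theorem~\ref{thm:tree} gives $\theta\le\E[\psi_C(W^-z)]$. Letting $z$ tend to $z^*$ along such points, we get $\theta\le\E[\psi_C(W^-z^*)]$.

Under the shock $I_p$ the corresponding quantities satisfy
\[
z_0=p\lambda^+,\qquad z_{t+1}=p\lambda^++(1-p)\E[W^+\psi_C(W^-z_t)].
\]
They increase to a limit $z\in(0,\lambda^+]$ with $(1-p)f(z)=-p(\lambda^+-z)$. So either $f(z)<0$ or $z=\lambda^+$. In both cases $z\ge z^*$, because $f$ is negative beyond $\lambda^+$. Hence $\P(o\in[I_p])\ge\E[\psi_C(W^-z^*)]$ for every $p>0$. Since $\lim_{p\downarrow0}\P(o\in[I_p])\le\theta$, the formula follows.

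Finally, $f$ is continuous and $f(0)\ge0$, so $f(z^*)=0$. Thus $z^*=\E[W^+\psi_C(W^-z^*)]$, which vanishes exactly when $\theta$ does.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:spatial}]
A stable set that is disjoint from the shock is never infected, and each component of a stable set is stable. Call $v$ \emph{$k$-safe} if it lies in a connected stable set with at most $k$ vertices, all of degree at most $k$. This is a local property. A shock of size $\delta n$ infects at most $k^k\delta n$ of the $k$-safe vertices. Letting $n\to\infty$, then $\delta\downarrow0$, and then $k\to\infty$ gives the upper bound on $\theta$.

For the lower bound, infect a set of $\delta n$ vertices whose deletion leaves components of bounded size. In each component, the vertices that stay uninfected form a stable set of bounded size.
\end{proof}

\subsection{Dynamics with Recovery}

\begin{proof}[Proof of Theorem~\ref{thm:recovery}]
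The dynamics \eqref{eq:recovery} depends on $a_v$ only through an integer threshold $c_v(h)$ between $0$ and $\deg v+1$. For $0\le j\le\deg v$, the probability $\P(c_v(h)\le j)$ lies in $(0,1)$ and is strictly increasing in $h$.

\emph{Step 1: most vertices settle.} For arbitrary thresholds $c_v$ consider the energy of~\cite{GFP},
\[
\mathcal E(t)=-\sum_v\sum_{u\sim v}X_v(t+1)X_u(t)+\sum_v(c_v-\tfrac12)\big(X_v(t)+X_v(t+1)\big).
\]
It is $O(n)$ in absolute value, and
\begin{align*}
\mathcal E(t)-\mathcal E(t+1)&=\sum_v\big(X_v(t+2)-X_v(t)\big)\Big(\sum_{u\sim v}X_u(t+1)-c_v+\tfrac12\Big)\\
&\ge\tfrac12\,\big|\{v:X_v(t+2)\ne X_v(t)\}\big| .
\end{align*}
By local convergence we obtain
\begin{equation}\label{eq:settle}
\sum_{t\ge0}\P\big(X_o(t+2)\ne X_o(t)\big)<\infty .
\end{equation}
In particular $\varrho(h)$ exists. The same holds for any other law of independent thresholds.

\emph{Step 2: a coupling.} Fix $h'>h$ and $\eps>0$. Let $\eta>0$ be small, and put $\eta'=2\eta-\eta^2$. Draw independent thresholds $b_v\le\deg v+1$ with
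\[
\P(b_v\le j)=\P(c_v(h)\le j)/(1-\eta')\qquad\text{for }0\le j\le\deg v .
\]
Let $M_0,M_1,I_0,I_1$ be independent sets, each containing every vertex independently with probability $\eta$. From the same initial state we run three processes:
\begin{itemize}
\item $Y$ uses the thresholds $b_v$;
\item $X$ uses them too, except that the vertices of $M_0\cup M_1$ are immune;
\item $Z$ uses them too, except that the vertices of $I_0\cup I_1$ have threshold $0$.
\end{itemize}
Then $X\le Y\le Z$, and $X$ has the law of the process with parameter $h$. The threshold of $v$ in $Z$ is at most $j$ with probability $\P(c_v(h)\le j)+\eta'$. So for small $\eta$ the process $Z$ is stochastically dominated by the process with parameter $h'$.

\emph{Step 3: an irreversible upper bound.} Let $\widehat G_n$ be the graph with vertices $(v,i)$, $i\in\{0,1\}$, in which $(u,0)$ and $(v,1)$ are adjacent if $u\sim v$. It is tree-like at small scales, because a forest in $G_n$ lifts to a forest. Fix $T\ge1$, and let
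\[
W=\{(v,s\bmod2): s\in\{T,T+1\},\ Y_v(s)=1\}.
\]
Define a network on $\widehat G_n$ as follows. The vertices of $W$ are seeds. Any other vertex $(v,i)$ is immune if $v\in M_i$, and has threshold $b_v$ otherwise. By induction on $s\ge T$, if $X_v(s)=1$ then $(v,s\bmod2)\in[\emptyset]$. Hence $\varrho_n(h)\le|[\emptyset]|/(2n)$.

Let $\mathcal F$ be generated by $G_n$, the thresholds $b_v$ and the initial state. Conditionally on $\mathcal F$, Corollary~\ref{cor:uniform} applies with $p=\eta$ and the shock $I=(I_0\times\{0\})\cup(I_1\times\{1\})$. It provides an integer $t$ \emph{that does not depend on $T$} such that whp
\begin{equation}\label{eq:upper}
\varrho_n(h)\le(2n)^{-1}\,\E\big[\,|[I]_t|\ \big|\ \mathcal F\big]+\eps .
\end{equation}

\emph{Step 4: comparison with $Z$.} Call $v$ \emph{quiet} if $Y_u(s+2)=Y_u(s)$ for all $u$ within distance $t$ of $v$ and all $T\le s\le T+t$. Let $v$ be quiet, and let $0\le r\le t$. We claim that if $u$ is within distance $t-r$ of $v$ and $(u,i)\in[I\cup W]_r$, then $Z_u(s)=1$ for all $s\in[T+r,T+t+1]$ of parity $i$. For $r=0$ this follows from quietness, from $Z\ge Y$, and from the definition of $Z$. The induction step holds because the thresholds of $Z$ are at most $b_u$.

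Taking $r=t$, we see that $|[I]_t|$ is at most $\sum_v(Z_v(T+t)+Z_v(T+t+1))$ plus twice the number of vertices that are not quiet. Insert this in \eqref{eq:upper} and let $n\to\infty$, using \eqref{eq:lln}. Then let $T\to\infty$. By \eqref{eq:settle} for $Y$ and the bound on the degrees, the fraction of vertices that are not quiet tends to zero. By Step~2 the contribution of $Z$ is at most $\varrho(h')$ in the limit. Thus whp $\varrho_n(h)\le\varrho(h')+2\eps$.

The process $1-X$ is a threshold process with thresholds $\deg v+1-c_v(h)$, and these have the properties used above, with $-h$ in place of $h$. Hence also whp $\varrho_n(h)\ge\varrho(h'')-2\eps$ for every $h''<h$. At a continuity point the two bounds meet.
\end{proof}

\subsection{Examples}

Our first example shows that the absence of small expanders cannot be replaced by local tree-likeness and good expansion. It borrows the idea of spatial coupling from coding theory~\cite{KRU}.

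\begin{example}\label{ex:ring}
Let $d\ge7$ and give all vertices threshold $2$. On the random $d$-regular graph we have $\Phi(x)\le\binom{d-1}2\max_ex_e^2$. So for small $\gamma$ the recursion \eqref{eq:slack} stays below $2\gamma$, and the graph is resilient by Theorem~\ref{thm:tree}.

Now arrange $n$ vertices in a ring of blocks of size $b$, where $b\to\infty$ and $b=o(n)$. Join any two consecutive blocks by an independent uniformly random Hamilton cycle of the complete bipartite graph between them. Add an independent random $(d-4)$-regular graph. The result again converges locally to the $d$-regular tree. Counting the few repeated edges with multiplicity, its second eigenvalue is whp at most $2\sqrt{d-5}+4+o(1)$, by Friedman's theorem~\cite{Friedman}. But every vertex has two neighbors in the preceding block, so a shock to one block infects the whole graph. Thus $L_n(\delta)=1$ for every $\delta>0$ and large $n$, although $\theta=0$.
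\end{example}

The second example shows that Theorem~\ref{thm:tree} needs its stronger hypothesis, and that in general the shocks in \eqref{eq:theta} must be correlated.

\begin{example}
On the two-dimensional discrete torus, let the in-neighbors of each vertex be its neighbors to the north and to the east, and let all thresholds be $2$. A vertex of a stable set has an in-neighbor in that set, so the limit has no nonempty finite stable set. By Proposition~\ref{prop:spatial}, $\theta=1$. On the other hand, $o\notin[I_p]$ whenever some infinite north-east path from $o$ avoids $I_p$, and the probability of this tends to $1$ as $p\downarrow0$. The recursion \eqref{eq:slack} becomes $x\mapsto x^2+\gamma$ and also predicts no loss. So a stress test with independent shocks can miss the risk of a spatial network entirely.
\end{example}

\section{Extensions}\label{sec:ext}

\paragraph{Relevance of vertices} As in~\cite{DMP}, one may measure the loss by $n^{-1}\sum_{v\in[S]}r_v$, where $r_v\ge0$ is the relevance of $v$. Theorem~\ref{thm:local} compares the infected sets themselves and not only their sizes. Hence the same shock $\Sigma$ is asymptotically the worst one for every uniformly integrable choice of relevances.

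\paragraph{Large shocks} The splitting property also shows that every cascade, whatever the size of its shock, can be completed in bounded time at a small extra cost.

\begin{proposition}
Let $(\N_n)$ be tight and have no small expanders. For every $\eps>0$ there is $T$ such that whp the following holds. For every set $S$ there is a set $D$ with $|D|\le\eps n$ and $[S]\subseteq[S\cup D]_T$.
\end{proposition}

\begin{proof}
Choose $K$ with $|H_K|\le\eps n/2$ whp, and apply Definition~\ref{def:small} with $\eps/4$ to obtain $\delta_0$ and $k$. Order the cascade of $S\setminus H_K$ in $\N_n^K$ by the time of infection. Cut it into at most $2/\delta_0$ consecutive blocks of at most $\delta_0n$ vertices. In each block delete at most $\eps\delta_0n/4$ vertices so that only components of at most $k$ vertices remain. Let $D$ consist of the hubs and the deleted vertices. Once $S\cup D$ and all earlier blocks are infected, a block is infected within $k$ rounds. So we may take $T=\lceil2k/\delta_0\rceil$.
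\end{proof}

In particular, for random regular graphs the minimal density of a set that infects everything within $T$ rounds approaches the unrestricted minimum as $T\to\infty$, uniformly for large $n$. This justifies the use of a finite time horizon in the cavity calculations of~\cite{GS}.

\paragraph{What remains open} Our results determine $L_n(\delta)$ in the limit $\delta\downarrow0$. We do not prove that $L_n(\delta)$ converges for fixed $\delta>0$. For spatial networks we determine the worst case, but not the effect of a typical shock. Finally, Theorem~\ref{thm:recovery} uses that the thresholds have full support, so it does not cover majority dynamics without disorder.

\end{document}
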